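# Human vs. Generative AI in Content Creation: What Is the Price of Symbiosis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative AI (GenAI) learns from human content, and the better it learns, the harder it becomes to reward humans without also rewarding imitations. We determine what it costs a platform to keep humans creating. For every learning problem, one formula gives the least total of individual prizes that sustains $k$ human works in equilibrium, up to a constant factor. For almost every prior, the same formula gives the cost of sustaining them in *every* equilibrium, up to a logarithmic factor. A simple contest attains both bounds without observing who used GenAI. If GenAI's error after $s$ works is of order $s^{-\beta}$ and making $x$ works costs $x^\rho$, then $s$ new human works can be obtained for $O(s^{1+\beta\min\{\rho-1,1\}})$. In a standard model of scaling laws, no reward rule does better, even if the platform knows the true content distribution. Finally, every efficient rule concentrates income on an effective number of $O(s^{1-\beta})$ creators.

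## 1. Introduction

In February 2023, the magazine *Clarkesworld* temporarily stopped accepting stories because it was overwhelmed by machine-written submissions. It still wanted human work and still had money to pay for it. But the payment meant for writers could now be pursued by anyone, at almost no cost.

Content platforms face this problem with an added feedback loop. Human content trains GenAI, better GenAI makes imitation more rewarding, and imitation discourages human content. Yao et al. (2024) asked whether this loop ends in *symbiosis* or *conflict*. They modeled it as a Tullock contest, in which traffic is divided in proportion to content. They found that a standalone GenAI reduces human output by at most a constant factor, although most creators may switch to GenAI when they can. They left the design of interventions open.

Their question cannot be settled by studying one reward rule. We show that, in their own model with GenAI available to all, human output stays bounded as the market grows (Proposition 1). This failure could be due to proportional sharing, or it could be an unavoidable consequence of machines that learn. To find out, one must optimize over reward rules while letting creators imitate with any algorithm.

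We carry out this optimization. Symbiosis turns out to be achievable under any scaling law, at a price that we characterize. The contributions are of three kinds:

1. **In modeling**, we derive GenAI's ability from an arbitrary statistical learning problem. Creators may generate, edit or select content in any way, and the platform does not observe their effort.
2. **Conceptually**, we find the exponent at which human content can grow with traffic (Theorems 2 and 5). A few verified works remove all bad equilibria when learning is steady (Theorem 3), but efficiency forces income to concentrate (Theorem 4).
3. **Technically**, our main result characterizes the optimal prize budget instance by instance, both for the best equilibrium and for the worst (Theorem 1). Its constants do not depend on the learning problem.

## 2. Related Work

Competition among creators has been studied by Ben-Porat and Tennenholtz (2018) and Jagadeesan et al. (2023), among others. Following Yao et al. (2024), several papers design incentives in the presence of GenAI (Keinan and Ben-Porat, 2025; Ohayon et al., 2026; Dai et al., 2026). Chaimanowong (2026) derives optimal compensation without an AI detector, for a known distribution of preferences and creators who post unmodified GenAI samples. Achim (2026) compares property rights in a Gaussian learning model, and finds that human production can remain finite in a growing population. In a labeling model with AI error rate $p$, Bastani and Cachon (2025) and Yin et al. (2026) show that payments must diverge as $p\to0$. The latter prove bounds of order $1/p$ for linear rules and $\log(1/p)$ for monotone accuracy-based rules, and avoid them by planting tasks with known answers. We treat arbitrary learning problems and arbitrary imitation, and we obtain matching bounds.

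Our contest is a form of peer prediction (Miller et al., 2005), which Chen et al. (2020) apply to buying datasets. Comparing a related sample with an unrelated one is an idea of Dasgupta and Ghosh (2013) and Shnayder et al. (2016). Its connection with total variation information appears in Kong and Schoenebeck (2019). Li et al. (2022) and Saig et al. (2023) optimize bounded payments for one agent, and Azrieli (2021) studies least-cost contracts for experts who monitor one another. Hierarchies that remove bad equilibria appear in Winter (2004), de Alfaro et al. (2016) and Ichihashi et al. (2024). We build on these ideas. What is new is the characterization of the optimal budget when agents choose their own sample sizes, and its relation to scaling laws. The underlying tension goes back to Grossman and Stiglitz (1980).

## 3. Modeling Content Creation When GenAI Imitates Humans

### 3.1 Context: Proportional Sharing

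In the one-topic inclusive competition of Yao et al. (2024), each of $n$ creators either produces $x_i\ge0$ at cost $c_ix_i^\rho$ or uses GenAI for free. If human content totals $s$, each GenAI user supplies $\alpha s^\beta$. Traffic $\mu s^\gamma$ is divided in proportion to supply, and payoffs are zero when $s=0$. Our $\beta,\gamma\in[0,1]$ are their $\tilde\beta,\tilde\gamma$. We assume $\rho>1$ throughout.

**Proposition 1.** *If $\rho\beta>\gamma$ and all $c_i\ge c>0$, then every pure Nash equilibrium satisfies*
$$s\le\max\left\{\alpha^{1/(1-\beta)},\ \Big(\frac{8^\rho\mu}{c\,\alpha^\rho n}\Big)^{1/(\rho\beta-\gamma)}\right\}\qquad(\beta<1).$$

Thus, if traffic and population grow in proportion, human content remains bounded. To see whether another rule can help, we need a model of what a platform can observe.

### 3.2 The General Competition

**Content.** A *world* consists of a finite set $\mathcal Z$ of possible works, a finite family $\{P_\theta\}$ of distributions on $\mathcal Z$, and a prior on $\theta$. The world is common knowledge, but $\theta$ is unknown. Given $\theta$, human works are independent draws from $P_\theta$. We write $P^x$ for the $x$-fold product of $P$.

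**GenAI.** A public corpus $D$ of $s$ human works gives a posterior $\pi$. GenAI generates a batch by drawing $\theta'\sim\pi$ and sampling from $P_{\theta'}$. Its mean error is
$$\bar\varepsilon=\mathbb E\,h(P_\theta,P_{\theta'}),\qquad h(P,Q)=1-\sum_z\sqrt{P(z)Q(z)}.$$
Since $\sqrt h$ is a metric, no learner trained on $D$ has mean error below $\bar\varepsilon/4$. Probabilities are conditional on $D$ unless stated otherwise. We write $p$ for the predicted law of the next human work, and $p_Y$ for that prediction after further works $Y$.

**Creators.** Creators move simultaneously. Creator $i$ chooses an effort $x_i\in\{0,1,2,\dots\}$, pays $cx_i^\rho$, and privately obtains $x_i$ human works. She then submits any randomized function of these works and $D$. This covers GenAI, any rival generator, and any blend of human and synthetic content. She maximizes expected reward minus cost.

**The platform.** The platform holds $r\ge0$ *verified* human works that creators have not seen. A *rule* invites any finite number of creators and gives each a finite message set. It pays rewards $t_i\ge0$, in traffic or money, that depend on the messages, the verified works and its own randomness. An *equilibrium* is a mixed Nash equilibrium.

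The *reserve* of a rule is $\sum_iM_i$, where $M_i<\infty$ is the supremum of the rewards creator $i$ can receive. A rule never spends more than its reserve. This is the many-agent form of the bounded-payment criterion of Li et al. (2022) and Saig et al. (2023). It penalizes lotteries in which many creators compete for one large prize, so Section 5 treats expected spending as well.

**Definition 1.** For $k\ge1$, let $B_\exists(k)$ be the infimum reserve of rules under which *some* equilibrium has $\mathbb E\sum_ix_i\ge k$. Let $B_\forall(k)$ be the infimum reserve of rules under which *every* equilibrium does.

Equilibria always exist, since large efforts are strictly dominated and the remaining game is finite.

**Remark 1.** Call a world *identifiable* if any two corpora that give the same prediction of the next work also give the same posterior. This is the usual stochastic relevance condition of peer prediction. For every family $\{P_\theta\}$, it holds for almost every prior (Lemma 4).

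## 4. Optimal Human-vs-GenAI Competitions

Let $X$ consist of $x$ human works and $Y$ of $j$ further human works. They are dependent only through the part of $\theta$ that GenAI has yet to learn. We measure this dependence in total variation:
$$T(x,j)=\mathrm{TV}\big(\mathrm{law}(X,Y),\ \mathrm{law}(X)\otimes\mathrm{law}(Y)\big).$$
This quantity is nondecreasing in both arguments. For integers $u\ge1$, define the *price curve*
$$\Psi(u)=\min_{x\ge1}\ \frac{c\,x^{\rho-1}\max\{x,u\}}{T(x,\ r+u-1)},\tag{1}$$
where $x$ is an integer and division by zero gives $\infty$.

**Theorem 1 (The price of symbiosis).** *Let $C_\rho=8+4(\rho-1)^{-1/\rho}$. For every world, corpus $D$, $r\ge0$ and $k\ge1$:*

1. ***Best equilibrium:***
$$\tfrac12\inf_{u\ge k}\Psi(u)\ \le\ B_\exists(k)\ \le\ C_\rho\inf_{u\ge k}\Psi(u).$$
2. ***Every equilibrium:***
$$\max_{u\le k}\Psi(u)\ \le\ B_\forall(k)\ \le\ C_\rho(1+\log_2k)\max_{u\le k}\Psi(u),$$
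*where the last inequality assumes that the world is identifiable.*

*The rules giving the upper bounds deliver to the platform $k$ works that, given $\theta$, are independent draws from $P_\theta$.*

One curve therefore governs both problems. A good equilibrium exists if *some* output level at or above the target is affordable, because creators at that level validate one another. To exclude bad equilibria, *all* levels up to the target must be affordable, because the market can stall at any of them.

Both upper bounds use the following rule.

**Definition 2 (Imitation contest).** A creator submits a portfolio $z$ of $x$ works. The platform takes a *reference* $Y$ of $j$ works from its verified stock and other submissions. It also generates a *decoy* $Y'$ of $j$ works with GenAI. The creator wins a prize $M$ if
$$\Pr[X=z\mid Y]>\Pr[X=z\mid Y'].$$
Both sides are computed as though the works were human, and impossible references are given probability zero. Ties are broken by a fair coin.

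A creator who exerts no effort wins with probability exactly $1/2$ against a human reference, whatever generator she uses. A creator who makes $x$ works does best by submitting them unchanged. The difficulty is that she chooses her own effort, and $T$ need not be concave or smooth in it. An envelope argument shows that some prize nevertheless buys effort at nearly the best rate. For the second part, creators are placed in tiers of doubling size, each judged against the earlier tiers. The proof is in Appendix B.

### 4.1 Equilibrium Properties under a Scaling Law

We next evaluate the price when error falls as a power of the data, as observed by Kaplan et al. (2020). Let $\mathrm{err}_t=h(P_\theta,P_{\theta'})$ for a GenAI trained on a random corpus of size $t$. Fix $0<\beta\le1$, $0<a\le1\le A$ and $0<\delta<1/12$. A world *obeys the scaling law at size $t$* if, without conditioning on the corpus,
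$$\mathbb E\,\mathrm{err}_t\le At^{-\beta}\qquad\text{and}\qquad\Pr[\mathrm{err}_t<at^{-\beta}]\le\delta.\tag{2}$$
From now on, let $\kappa=\min\{\rho-1,1\}$.

**Theorem 2 (Symbiosis under every scaling law).** *There is an integer $L$ such that the following holds. If a world obeys (2) at sizes $s$ and $(L+1)s$, then with probability at least $1-12\delta$ over $D$, for every $r\ge0$:*

1. ***Total price:***
$$\Omega\big(c\,s^{1+\beta\min\{\rho-1,\,1/2\}}\big)\ \le\ B_\exists(s)\ \le\ O\big(c\,s^{1+\beta\kappa}\big).$$
2. ***Market structure:*** *an imitation contest obtains at least $s$ human works in equilibrium from $\Theta(s^{1-\beta})$ creators. Each makes $\Theta(s^\beta)$ works, for a prize within a constant factor of her cost.*

*The integer $L$ and the implied constants depend only on $(\rho,\beta,a,A,\delta)$.*

No verified works are needed here. For $\rho\le3/2$ the two bounds agree, so the scaling exponent determines the order of the price in every world.

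Some verified work is needed to exclude bad equilibria, since $r=0$ gives $\Psi(1)=\infty$. Very little suffices if learning has no initial plateau. For $0<\varepsilon\le1$ and $b>0$, say that learning is *$(\varepsilon,b)$-steady* at $D$ if
$$\Pr[h(P_\theta,p)>\varepsilon]\le\frac{b\varepsilon^2}{s}\qquad\text{and}\qquad\mathbb E\,h(p_Y,p)\ge\frac{b\varepsilon j}{s}\quad(1\le j\le s),\tag{3}$$
where $Y$ consists of $j$ new human works. The first condition bounds the current error. The second says that enlarging the corpus by a fraction $j/s$ moves the model by a proportional fraction of that error.

**Theorem 3 (Few verified works suffice).** *Suppose the world is identifiable, learning is $(\varepsilon,b)$-steady at $D$, and $1\le r\le\min\{s,1/\varepsilon\}$. Then*
$$B_\forall(s)\le\frac{42\,C_\rho}{b}\,(1+\log_2s)\,\frac{c\,s\,r^{\rho-2}}{\varepsilon}.$$

When $\varepsilon=\Theta(s^{-\beta})$ and $b$ is constant, this matches the upper bound of Theorem 2 up to a logarithm. For $\rho\ge2$, **a single verified work is enough**. For $\rho<2$, it takes $O(s^\beta)$ verified works, about one creator's portfolio.

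## 5. Unrestricted Human-vs-GenAI Competitions

We now give the platform two further advantages. It is told $\theta$, so it can run any detector and simulate any amount of audience feedback. It is also charged only its expected spending, so it can offer lotteries with arbitrarily large prizes. Define $\sigma\ge0$ through the sum of Shtarkov (1987):
$$1+\sigma=\sum_z\ \max_{\theta:\,\pi(\theta)>0}P_\theta(z).$$

**Theorem 4 (Limits of all rules).** *Consider any world and any rule, whose rewards may depend on $\theta$. In any equilibrium, let $S=\mathbb E\sum_ix_i$ and $W=\mathbb E\sum_it_i$. Then:*

1. ***Spending:*** $\ cS\le\sigma^\kappa W$.
2. ***Concentration:*** $\ \big(\mathbb E\sum_icx_i^\rho\big)^2\le8\,\bar\varepsilon\,S\cdot\mathbb E\sum_it_i^2$.

### 5.1 The Exact Exponent in the Zipf World

Consider a finite version of the model that Hutter (2021) proposed to explain scaling laws. Fix $0<\beta<1$. There are $F$ topics with popularities $w_f\propto f^{-1/(1-\beta)}$, summing to one. Topic $f$ has a correct answer $\theta_f$, and these answers are independent fair bits. A human work is a pair $(f,\theta_f)$ with $f\sim w$. GenAI knows the answers on topics in its corpus and guesses on the others.

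**Theorem 5.** *Fix $\beta$, $\rho$ and $\delta$, and let $s$ and $F/s$ be sufficiently large. With probability at least $1-13\delta$ over $D$, the least expected spending at which any rule obtains $S\ge s$ in equilibrium is*
$$\Theta\big(c\,s^{1+\beta\min\{\rho-1,\,1\}}\big).$$
*This holds whether the platform has no verified works or knows $\theta$. A reserve larger by a factor $O(\log s)$ obtains $s$ works in every equilibrium, using one verified work if $\rho\ge2$ and $O(s^\beta)$ otherwise.*

Hence the exponent $1+\beta\kappa$ in Theorem 2 is the best that a scaling law can guarantee, for every $\beta\in(0,1)$ and $\rho>1$.

## 6. Implications

**Q1: Can human content keep growing with the market?** Call a corpus size $s$ *self-sustaining* if its traffic $\mu s^\gamma$ pays for $s$ new human works. Under the hypotheses of Theorem 2, and with the probability stated there, this holds up to
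$$s=\Theta\big((\mu/c)^{1/(1-\gamma+\beta\kappa)}\big).$$
By Theorem 5, no rule exceeds this order in the Zipf world. The default parameters of Yao et al. (2024) correspond to $\beta=0.6$, $\gamma=0.1$ and $\rho=1.5$. With $\mu\propto n$, human content in their game stays bounded. In our model, with the same exponents, the imitation contest sustains order $n^{5/6}$ works from order $n^{1/3}$ creators.

**Q2: Would better AI detectors help?** In the Zipf world, knowing $\theta$ saves at most a constant factor in the best equilibrium. Even the ideal detector can do little with a small portfolio, because it rarely contains a topic that GenAI has not seen. The main value of verification there is to remove bad equilibria.

**Q3: Can symbiosis be both efficient and egalitarian?** Let $\eta=\mathbb E\sum_icx_i^\rho/W$ be the share of spending that compensates effort. Let $N=W^2/\mathbb E\sum_it_i^2$ be the effective number of earners; it equals $m$ when $m$ creators split a fixed sum equally. Theorem 4 says that
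$$\eta^2N\le8\,\bar\varepsilon\,S.$$
With $S=O(s)$ and $\bar\varepsilon=O(s^{-\beta})$, constant efficiency forces $N=O(s^{1-\beta})$ under every rule. The contest in part 2 of Theorem 2 attains this order. Yao et al. (2024) observed in simulations that a small professional group survives. In our model, such concentration is a necessary feature of any efficient design.

## 7. Conclusion

Whether humans and GenAI can coexist depends on the reward rule. Proportional sharing can hold human output at a constant, while a contest against GenAI's own decoys sustains polynomial growth under any scaling law. That contest has near-optimal reserve in every world, and optimal order of expected spending in the worst case.

The analysis has limits. The platform knows the world and the costs, and can compute posteriors. Creators do not collude, choose topics, or adapt their effort while working. Relaxing these assumptions remains open, as does characterizing the optimal expected spending in each individual world.

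## Appendix A. Proof of Proposition 1

Suppose $s>\alpha^{1/(1-\beta)}$, so that $g:=\alpha s^\beta\le s$. Let $m$ be the number of GenAI users and let $Z=s+mg$.

A human creator with $x_i\le s/2$ could switch to GenAI and earn at least
$$\frac{\mu(s/2)^\gamma\,\alpha(s/2)^\beta}{Z+g}\ge\frac{\mu s^\gamma g}{8Z}.$$
Her equilibrium utility is at most $\mu s^\gamma x_i/Z$, so $x_i\ge g/8$. This also holds when $x_i>s/2$. Thus everyone supplies at least $g/8$, and $Z\ge ng/8$.

Since $s>0$, there is a human creator $i$. Her utility is nonnegative, so
$$c\,(g/8)^{\rho-1}\le c_ix_i^{\rho-1}\le\frac{\mu s^\gamma}{Z}\le\frac{8\mu s^\gamma}{ng}.$$
Rearranging gives $s^{\rho\beta-\gamma}\le8^\rho\mu/(c\alpha^\rho n)$. ∎

## Appendix B. Proof of Theorem 1

A pure strategy is an effort $x$ together with a map $\phi$ from $\mathcal Z^x$ to messages. Its *forgery* is the mixed strategy that exerts no effort, generates a batch $X'$ of $x$ works with GenAI, and submits $\phi(X')$.

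We use four lemmas. Lemma 1 bounds the advantage of effort under any rule. Lemma 2 shows that the imitation contest captures half of this bound. Lemma 3 selects the prize, and Lemma 4 justifies Remark 1.

**Lemma 1.** *Fix the other creators' strategies, and let $K_i$ be their total effort. The expected reward of a strategy with effort $x$ exceeds that of its forgery by at most $M_i\,\mathbb E\,T(x,r+K_i)$.*

*Proof.* Condition on the others' pure strategies, which are chosen independently of $\theta$. Let $Y$ list their works and the verified works. Averaged over the platform's randomness, the reward is a function $g(X,Y)\in[0,M_i]$. The forgery earns $g(X',Y)$, where $X'$ has the law of $X$ and is independent of $Y$. The two expectations differ by at most $M_iT(x,r+K_i)$. ∎

Write $P_{X|y}$ for the law of $x$ human works given $j$ further works $y$. For independent copies $Y,Y'$, define
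$$V(x,j)=\tfrac12\,\mathbb E\,\mathrm{TV}(P_{X|Y},P_{X|Y'}).$$

**Lemma 2.** *Suppose the reference consists of $j$ human works other than the creator's own. With effort $x$ she wins with probability at most $\frac12+V(x,j)$, whatever she submits. Equality holds if she submits her $x$ works. Moreover,*
$$T(x,j)\le2V(x,j)\le\mathbb E\,\mathrm{TV}(P_\theta^x,P_{\theta'}^x).\tag{4}$$

*Proof.* Let $v(\xi,y,y')$ be her winning probability when her works are $\xi$, the reference is $y$ and the decoy is $y'$. Her message does not depend on $y$ or $y'$, so $v(\xi,y,y')+v(\xi,y',y)=1$. Exchanging $Y$ and $Y'$ gives
$$\Pr[\text{win}]-\tfrac12=\tfrac12\,\mathbb E\sum_\xi\big(P_{X|Y}(\xi)-P_{X|Y'}(\xi)\big)\big(v(\xi,Y,Y')-\tfrac12\big).$$
Each summand is at most $\frac12|P_{X|Y}(\xi)-P_{X|Y'}(\xi)|$, with equality for truthful submission. This proves the first two claims.

For (4), note that $T(x,j)=\mathbb E\,\mathrm{TV}(P_{X|Y},\mathbb E_{Y'}P_{X|Y'})$ and $P_{X|Y}=\mathbb E[P_\theta^x\mid Y]$. Both inequalities follow from joint convexity of total variation. ∎

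**Lemma 3.** *Suppose $\Psi(u)<\infty$, and let $j=r+u-1$. There is a prize $M>0$ for which $MV(x,j)-cx^\rho$ has a unique maximizer $x$ among nonnegative integers. This maximizer satisfies $x\ge1$ and*
$$(\lceil u/x\rceil+1)\,M\le C_\rho\Psi(u).$$

*Proof.* Let $x_0$ attain the minimum in (1). Set $M_0=4cx_0^\rho/T(x_0,j)$ and $\lambda=(\rho-1)^{1/\rho}$. Then $M_0\max\{1,u/x_0\}=4\Psi(u)$. For $0<M\le M_0$, define
$$H(M)=\max_{x\ge0}\{V(x,j)-cx^\rho/M\}.$$
Only finitely many $x$ attain the maximum on this interval, and any two of them tie for at most one $M$. Hence $H$ is continuous and vanishes near zero. Outside a finite set it has a unique maximizer $x(M)$, and $H'(M)=c\,x(M)^\rho/M^2$.

Suppose $x(M)<\lambda x_0M/M_0$ at all these points. Then
$$H(M_0)<c\Big(\frac{\lambda x_0}{M_0}\Big)^\rho\int_0^{M_0}M^{\rho-2}\,dM=\frac{cx_0^\rho}{M_0}.$$
But (4) gives $H(M_0)\ge T(x_0,j)/2-cx_0^\rho/M_0=cx_0^\rho/M_0$, a contradiction.

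So some $M\le M_0$ has a unique maximizer $x\ge\lambda x_0M/M_0>0$. For this prize,
$$(\lceil u/x\rceil+1)M\le\frac{M_0u}{\lambda x_0}+2M_0\le\Big(\frac4\lambda+8\Big)\Psi(u).\qquad∎$$

**Lemma 4.** *For any finite family $\{P_\theta\}$, Lebesgue-almost every prior $\pi_0$ gives an identifiable world.*

*Proof.* Two corpora with different posteriors have non-proportional likelihood vectors $\ell,\ell'$. Their predictions agree exactly when
$$\sum_{\{\theta,\vartheta\}}\pi_0(\theta)\pi_0(\vartheta)\,(\ell_\theta\ell'_\vartheta-\ell_\vartheta\ell'_\theta)\,(P_\theta-P_\vartheta)=0,$$
where the sum is over unordered pairs. Some determinant $\ell_\theta\ell'_\vartheta-\ell_\vartheta\ell'_\theta$ is nonzero, and for that pair $P_\theta\ne P_\vartheta$. So this is a nontrivial homogeneous polynomial condition on $\pi_0$, and it defines a null subset of the simplex. There are countably many pairs of corpora. ∎

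We now prove the four inequalities of the theorem.

**Lower bound in part 1.** Take a rule with reserve $B$ and an equilibrium with $S=\mathbb E\sum_ix_i\ge k$. Fix a finite $\Lambda$ with $0<\Lambda\le\inf_{u\ge k}\Psi(u)$. For $x\ge1$ and $K\ge0$, apply (1) with $u=k+K$:
$$T(x,r+K)\le T(x,r+u-1)\le c\,x^{\rho-1}(x+k+K)/\Lambda.$$
Every pure strategy that creator $i$ uses is at least as good as its forgery. If its effort is $x\ge1$, Lemma 1 therefore gives $cx^\rho\le M_i\,\mathbb E\,T(x,r+K_i)$. Hence
$$\Lambda x\le M_i\,(x+k+\mathbb EK_i).$$
This also holds for $x=0$. Averaging over her strategy gives $\Lambda\,\mathbb Ex_i\le M_i(S+k)\le2M_iS$. Summing over $i$ gives $\Lambda\le2B$.

**Upper bound in part 1.** Fix $u\ge k$ with $\Psi(u)<\infty$, and take $M,x$ from Lemma 3. Invite $\lceil u/x\rceil+1$ creators to imitation contests with prize $M$ and portfolio size $x$. Each creator's reference consists of the verified works and the first $u-1$ works submitted by the others.

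Suppose the others each make $x$ works and submit them. By Lemmas 2 and 3, doing the same is a best response. This equilibrium delivers at least $u$ human works, and the reserve is at most $C_\rho\Psi(u)$.

**Lower bound in part 2.** Suppose a rule has reserve $B<\Psi(u)$ for some $u\le k$. We construct an equilibrium with fewer than $u$ works.

Let $\bar x_i$ be the largest integer $x\ge0$ with $cx^\rho\le M_iT(x,r+u-1)$. If $\bar x_i\ge1$, then
$$M_i\le B<\Psi(u)\le M_i\max\{1,u/\bar x_i\},$$
which forces $\bar x_i<uM_i/B$. Therefore $\sum_i\bar x_i\le u-1$.

Restrict each creator to efforts at most $\bar x_i$. The restricted game is finite, so it has an equilibrium. In that equilibrium $K_i\le u-1$ always. By Lemma 1 and the definition of $\bar x_i$, any strategy with effort above $\bar x_i$ is strictly worse than its forgery. The forgery is available in the restricted game. The profile is therefore an equilibrium of the full game.

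**Upper bound in part 2.** Assume $\Psi(u)<\infty$ for all $u\le k$. In particular, $r\ge1$. Create one tier for each $u=1,2,4,\dots,2^{\lfloor\log_2k\rfloor}$. Tier $u$ has $\lceil u/x\rceil$ creators, with $M,x$ from Lemma 3. Each submits a portfolio $z\in\mathcal Z^x$ of positive probability. The rule has three components.

1. *Resampling.* Group portfolios into classes by the posterior they induce. Replace each submission by an independent draw from $\mathrm{law}(X)$ conditioned on its class. The first $u$ resampled works form the tier's *output*.
2. *Contest.* Each submission enters an imitation contest with prize $M$. Its reference consists of the verified works and the outputs of earlier tiers, which total $r+u-1$ works.
3. *Bonus.* A submission $z$ also earns the quadratic score $\frac\zeta2\big(1+2p_z(y_1)-\|p_z\|_2^2\big)\in[0,\zeta]$, where $y_1$ is the first verified work.

In each tier, choose $0<\zeta\le M/u$ smaller than the gap between the best and second-best values in Lemma 3. The tier's reserve is then at most $(\lceil u/x\rceil+1)M\le C_\rho\Psi(u)$.

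Fix any equilibrium. We show by induction that, given $\theta$, the verified works and tier outputs are independent draws from $P_\theta$. Suppose this holds for the tiers before $u$, and consider a creator in tier $u$.

Her reference satisfies the hypothesis of Lemma 2. By the choice of $\zeta$, every best response has effort exactly $x$. Given her works $X$, truthful submission maximizes her expected prize. It also maximizes her expected bonus, which equals a term independent of $z$ minus $\frac\zeta2\|p_z-p_X\|_2^2$. So every best response has $p_z=p_X$ almost surely. By identifiability, $z$ lies in the class of $X$.

Bayes' rule gives $P_\theta^x(\xi)=\Pr[X=\xi]\,\pi(\theta\mid\xi)/\pi(\theta)$. Thus the law of $X$ within a class does not depend on $\theta$, and her resampled portfolio has law $P_\theta^x$ given $\theta$. It depends only on her own works and on independent randomness, which completes the induction.

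The outputs contain $2^{\lfloor\log_2k\rfloor+1}-1\ge k$ works, and total effort is at least this large. ∎

## Appendix C. Proof of Theorem 2

We use the standard relations
$$1-(1-h(P,Q))^x=h(P^x,Q^x)\le\mathrm{TV}(P^x,Q^x)\le\sqrt{2x\,h(P,Q)}.\tag{5}$$
Together with (4) and Jensen's inequality, they give
$$T(x,j)\le2V(x,j)\le\min\{1,\sqrt{2x\bar\varepsilon}\}.\tag{6}$$

Set $L=\lceil(800A/(a\delta))^{1/\beta}\rceil$, $k=Ls$ and $x_0=\lceil3s^\beta/a\rceil\le4s^\beta/a$. View the corpus of size $s+k$ as $D$ followed by $k$ works $Y$. By Markov's inequality, with probability at least $1-12\delta$,
$$\Pr[\mathrm{err}_s<as^{-\beta}\mid D]\le0.1,\qquad\bar\varepsilon\le\frac{As^{-\beta}}\delta,\qquad\mathbb E[\mathrm{err}_{s+k}\mid D]\le\frac{Ak^{-\beta}}\delta.$$
Fix such a $D$.

**Step 1: $T(x_0,k)\ge0.3$.** Draw $\hat\theta$ from the posterior given $D$ and $Y$. Its marginal law is $\pi$. Let $X\sim P_\theta^{x_0}$, $\hat X\sim P_{\hat\theta}^{x_0}$ and $Q=\mathrm{law}(X)$. Since $\hat\theta$ is a randomized function of $Y$,
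$$T(x_0,k)\ge\mathrm{TV}\big(\mathrm{law}(X,\hat\theta),\,Q\otimes\pi\big).$$
By (5) and the choice of $L$, replacing $X$ by $\hat X$ changes the right side by at most
$$\mathbb E\,\mathrm{TV}(P_\theta^{x_0},P_{\hat\theta}^{x_0})\le\sqrt{2x_0Ak^{-\beta}/\delta}\le0.1.$$
After the replacement, the right side equals $\mathbb E\,\mathrm{TV}(P_\theta^{x_0},Q)$. By the triangle inequality and (5), this is at least
$$\tfrac12\,\mathbb E\,\mathrm{TV}(P_\theta^{x_0},P_{\theta'}^{x_0})\ge\tfrac12\cdot0.9\,(1-e^{-3})>0.4.$$

**Step 2: market structure.** Take $M=20cx_0^\rho$, and let $x$ maximize $MV(x,k)-cx^\rho$. By Step 1 and (4), the maximum is at least $0.15M-0.05M=0.1M$. Hence $V(x,k)\ge0.1$ and $cx^\rho\le M$. Using (6),
$$\frac{\delta s^\beta}{50A}\le\frac1{50\bar\varepsilon}\le x\le20^{1/\rho}x_0.$$
Invite $\lceil k/x\rceil+1=\Theta(s^{1-\beta})$ creators, and judge each against $k$ works of the others. By Lemma 2, it is an equilibrium for everyone to make and submit $x$ works. This proves part 2, with reserve $O(cs^{1+\beta(\rho-1)})$.

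**Step 3: the other upper bound.** In the pair $(X,Y)$, replace the works of $X$ one at a time by independent draws from $p$. Each replacement changes the joint law by at most $T(1,k+x_0)$. So $\mathrm{law}(X,Y)$ is within $x_0T(1,k+x_0)$ of $p^{x_0}\otimes\mathrm{law}(Y)$. Taking marginals, $\mathrm{law}(X)$ is within the same distance of $p^{x_0}$. Therefore
$$0.3\le T(x_0,k)\le2x_0\,T(1,k+x_0).$$
Taking $x=1$ in (1) gives $\Psi(k+x_0+1)=O(cs^{1+\beta})$. Theorem 1 and Step 2 now give the upper bound in part 1.

**Step 4: the lower bound.** Let $\tau=\min\{\rho-1,1/2\}$. By (6), $T(x,j)\le(2x\bar\varepsilon)^\tau$. Hence $\Psi(u)\ge cu\,(2\bar\varepsilon)^{-\tau}$ for all $u$, and Theorem 1 gives $B_\exists(s)=\Omega(cs^{1+\beta\tau})$. ∎

## Appendix D. Proof of Theorem 3

Write $Pf=\sum_zP(z)f(z)$. Factoring $P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$ and applying Cauchy–Schwarz gives
$$(Pf-Qf)^2\le4h(P,Q)\,(Pf^2+Qf^2).\tag{7}$$
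The next lemma shows that evidence accumulates linearly in portfolio size, although the works are dependent given the reference.

**Lemma 5.** *Under (3), $T(x,j)\ge b\varepsilon xj/(42s)$ for $1\le x\le1/\varepsilon$ and $1\le j\le s$.*

*Proof.* Let $f_Y=(p_Y-p)/(p_Y+p)$, with $0/0=0$, so that $|f_Y|\le1$. Define
$$\Delta=\mathbb E\,(p_Y-p)f_Y=\mathbb E\,(p_Y+p)f_Y^2.$$
Since $(v-w)^2/(v+w)\ge(\sqrt v-\sqrt w)^2$, we have $\Delta\ge2\,\mathbb E\,h(p_Y,p)\ge2b\varepsilon j/s$. In particular, $\Pr[h(P_\theta,p)>\varepsilon]\le\varepsilon\Delta$.

Let $\mathbb P$ be the joint law of $(X,Y)$ and $\mathbb Q$ the product of its marginals. The statistic
$$G=\sum_{l=1}^x\big(f_Y(X_l)-pf_Y\big)$$
has mean $x\Delta$ under $\mathbb P$ and mean zero under $\mathbb Q$. Under either law, condition on $Y$ and on the parameter $\vartheta$ that generates $X$. Using (7),
$$\begin{aligned}\mathbb E[G^2\mid\vartheta,Y]&\le xP_\vartheta f_Y^2+x^2(P_\vartheta f_Y-pf_Y)^2\\&\le xP_\vartheta f_Y^2+4x^2\varepsilon\,(P_\vartheta f_Y^2+pf_Y^2)+4x^2\,\mathbf 1\{h(P_\vartheta,p)>\varepsilon\}.\end{aligned}$$
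The means of $P_\vartheta f_Y^2$ under the two laws are $\mathbb E\,p_Yf_Y^2$ and $\mathbb E\,pf_Y^2$, which sum to $\Delta$. Hence
$$\mathbb PG^2+\mathbb QG^2\le x\Delta+12x^2\varepsilon\Delta+8x^2\varepsilon\Delta\le21x\Delta.$$
Applying (7) to $G$ gives $T(x,j)\ge h(\mathbb P,\mathbb Q)\ge x\Delta/84$. ∎

For $u\le s$, take $x=r$ in (1). Since $r+u-1\ge\max\{r,u\}$, Lemma 5 with $j=\max\{r,u\}$ gives
$$\Psi(u)\le\frac{42\,c\,s\,r^{\rho-2}}{b\varepsilon}.$$
Part 2 of Theorem 1 completes the proof. ∎

## Appendix E. Proof of Theorem 4

Fix a pure strategy $(x,\phi)$ that creator $i$ uses in equilibrium. Let $g(\theta,\xi)\ge0$ be her expected reward in state $\theta$ when she submits $\phi(\xi)$. Let $R=\mathbb E\,g(\theta,X)$ be her expected reward from this strategy.

**Part 1.** Define the distribution $q(z)=\max_\theta P_\theta(z)/(1+\sigma)$, with the maximum over the support of $\pi$. She could exert no effort and apply $\phi$ to a sample from $q^x$. Since $q^x\ge(1+\sigma)^{-x}P_\theta^x$, this earns at least $(1+\sigma)^{-x}R$. The deviation is unprofitable, so
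$$cx^\rho\le\big(1-(1+\sigma)^{-x}\big)R\le\min\{1,x\sigma\}\,R\le(x\sigma)^\kappa R.$$
As $\rho-\kappa\ge1$, we get $cx\le\sigma^\kappa R$ for $x\ge1$, and this is trivial for $x=0$. Average over her strategy and sum over creators.

**Part 2.** Let $\theta'$ be GenAI's independent draw from $\pi$. Let $\mathbb P$ and $\mathbb Q$ be the laws of $(\theta,\theta',X)$ when $X\sim P_\theta^x$ and $X\sim P_{\theta'}^x$, respectively. The identity in (5) gives $h(\mathbb P,\mathbb Q)\le x\bar\varepsilon$. Pointwise,
$$\mathbb P-\mathbb Q\le2\sqrt{\mathbb P}\,\big|\sqrt{\mathbb P}-\sqrt{\mathbb Q}\big|.$$
The forgery is unprofitable and $g\ge0$. By Cauchy–Schwarz and Jensen's inequality,
$$cx^\rho\le\mathbb Pg-\mathbb Qg\le\sqrt{8h(\mathbb P,\mathbb Q)\,\mathbb Pg^2}\le\sqrt{8\bar\varepsilon x\;\mathbb E[t_i^2\mid x,\phi]}.$$
Average over her strategy, sum over creators, and apply Cauchy–Schwarz once more. ∎

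## Appendix F. Proof of Theorem 5

We verify (2) and (3) and compute $\sigma$. In these verifications, implied constants depend only on $\beta$. Take a corpus of large size $t\le F/2$. Let $U$ be the set of unseen topics and let $m=\sum_{f\in U}w_f$. The events $\{f\in U\}$ are pairwise negatively correlated, because $1-w_f-w_{f'}\le(1-w_f)(1-w_{f'})$.

**Unseen mass.** Splitting the sum at $f=t^{1-\beta}$ gives $\sum_f\min\{w_f,1/t\}=O(t^{-\beta})$. Therefore
$$\mathbb Em\le\sum_fw_fe^{-tw_f}=O(t^{-\beta}),\qquad\mathrm{Var}\,m\le\sum_fw_f^2e^{-tw_f}\le\sum_f\min\{w_f,1/t\}^2=O(t^{-1-\beta}).$$
The set $J=\{f:1/(2t)\le w_f\le1/t\}$ has $\Theta(t^{1-\beta})$ elements. Each is unseen with probability at least $1/4$, and $\mathrm{Var}\,|J\cap U|\le|J|$. By Chebyshev's inequality, for a suitable $A\ge1$,
$$m\le At^{-\beta}\qquad\text{and}\qquad|J\cap U|\ge|J|/8\tag{8}$$
hold with probability $1-O(t^{\beta-1})$.

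**The scaling law.** We have $\mathrm{err}_t=\sum_{f\in U}w_f\mathbf 1\{\theta_f\ne\theta'_f\}$. Given the corpus, these indicators are independent fair bits. Hence $\mathbb E\,\mathrm{err}_t=O(t^{-\beta})$. By (8) and Chebyshev's inequality, $\mathrm{err}_t\ge|J|/(64t)=\Omega(t^{-\beta})$ with probability $1-O(t^{\beta-1})$. So (2) holds for all sufficiently large $t\le F/2$.

**Steady learning.** Let $t=s$, assume (8), and set $\varepsilon=As^{-\beta}$. For every $\theta$ consistent with $D$, we have $h(P_\theta,p)=(1-2^{-1/2})m\le\varepsilon$. For $1\le j\le s$, the inequality $1-(1-w)^j\ge jw/2$, valid for $jw\le1$, gives
$$\mathbb E\,h(p_Y,p)=(1-2^{-1/2})\sum_{f\in U}w_f\big(1-(1-w_f)^j\big)\ge(1-2^{-1/2})\,\frac{|J|}8\cdot\frac1{2s}\cdot\frac j{4s}.$$
The right side is $\Omega(\varepsilon j/s)$, so (3) holds with $b$ depending only on $\beta$. The world is identifiable, because the prediction reveals which answers are known and what they are.

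**Conclusion.** A seen topic contributes $w_f$ to the Shtarkov sum and an unseen topic contributes $2w_f$, so $\sigma=m$. With probability at least $1-13\delta$, both (8) and the conclusions of Theorem 2 hold.

On this event, Theorem 4 gives $W\ge cs\,(As^{-\beta})^{-\kappa}$ whenever $S\ge s$, even if the platform knows $\theta$. Theorem 2 gives the matching upper bound with $r=0$, since spending never exceeds the reserve. The statement about every equilibrium follows from Theorem 3, with $r=1$ if $\rho\ge2$ and $r=\lfloor1/\varepsilon\rfloor$ otherwise. ∎
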